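\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\title{Alexander polynomials of knots with bi-orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K10, Secondary~20F60, 06F15}
\keywords{bi-orderable group, Alexander polynomial, satellite knot}

\begin{document}

\begin{abstract}
We show that an Alexander polynomial $\Delta$ of degree at most $2g$, where $g\geq 1$, belongs to a genus $g$ knot with bi-orderable group if and only if $\Delta$ has a positive real root or $\deg\Delta<2g$. This turns Ito's obstruction for rationally homologically fibered knots into a complete characterization, and shows that its hypothesis cannot be removed for any polynomial without positive real roots. In particular, the untwisted Whitehead double of the figure-eight knot has bi-orderable group and trivial Alexander polynomial, which answers a question of Ito.
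\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-ordering} of a group is a total order preserved by multiplication on both sides, and a group that has one is \emph{bi-orderable}. We study this property for the group of a null-homologous knot $\K$ in a rational homology 3-sphere. We normalize the Alexander polynomial $\Delta_\K\in\Q[t,t^{-1}]$ by $\Delta_\K(t)=\Delta_\K(t^{-1})$ and $\Delta_\K(1)=1$. Its degree, the difference between its extreme exponents, is at most twice the genus $g(\K)$.

\begin{definition}\cite{gs}
We call $\K$ \emph{rationally homologically fibered} when $\deg\Delta_\K=2g(\K)$.
\end{definition}

Perron--Rolfsen \cite{pr} bi-ordered the group of every fibered knot whose Alexander polynomial has only positive real roots. Fiberedness can be weakened to residual torsion-free nilpotence of the commutator subgroup \cite{lrr,cgw}, and Johnson \cite{jo} applied this to pretzel knots. In the other direction, bi-orderability forces a positive real root for non-trivial fibered knots (Clay--Rolfsen \cite{cr}), for certain two-generator knot groups (Chiswell--Glass--Wilson \cite{cgw}), and for all rationally homologically fibered knots of positive genus (Ito \cite{ito}). Ito asked what happens when $\Delta_\K=1$. A non-trivial knot in $S^3$ with this polynomial has perfect commutator subgroup, so the sufficient conditions above do not apply to it.

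In this paper we determine exactly what bi-orderability says about the Alexander polynomial and the genus.

\begin{theorem}\label{thm:main}
Let $g\geq1$, and let $\Delta\in\Q[t,t^{-1}]$ satisfy $\Delta(t)=\Delta(t^{-1})$, $\Delta(1)=1$ and $\deg\Delta\leq 2g$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some knot of genus $g$ in a rational homology 3-sphere has Alexander polynomial $\Delta$ and bi-orderable group.
\item[(ii)] $\Delta$ has a positive real root, or $\deg\Delta<2g$.
\end{enumerate}
If (ii) holds and $\Delta$ has integer coefficients, then there are infinitely many such knots in $S^3$.
\end{theorem}

In particular, every Alexander polynomial belongs to a knot with bi-orderable group. The implication (i)$\Rightarrow$(ii) is Ito's theorem, and the converse is our main contribution. We also give a short proof of Ito's theorem, based on the convex subgroup argument of \cite{cr,ito}, in the following sharper form.

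\begin{theorem}\label{thm:quot}
The group of a rationally homologically fibered knot $\K$ has a non-cyclic bi-orderable quotient if and only if $\Delta_\K$ has a positive real root.
\end{theorem}

\begin{example}\label{ex}
(a) For $g=1$ and $\Delta=1$, our construction shows that the untwisted Whitehead double of the figure-eight knot has bi-orderable group.

(b) The trefoil polynomial $t-1+t^{-1}$ belongs to a genus $g$ knot with bi-orderable group exactly when $g\geq2$.

(c) The genus two knot $6_2$ has non-bi-orderable group \cite{am}, although its polynomial $-t^2+3t-3+3t^{-1}-t^{-2}$ has a positive real root. Infinitely many other genus two knots with this polynomial have bi-orderable groups.
\end{example}

To construct the knots we remove an unlink from the exterior of a fibered knot and glue in knot exteriors along the new tori. Each piece has bi-orderable group. We prove that the union does too, provided the tori inject into a suitable bi-orderable group (Theorem \ref{thm:glue}). Condition (ii) is what allows us to map them into such a group, made of triangular transformations of a vector space.

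All the knots so obtained are satellites. We do not know whether a hyperbolic knot can have bi-orderable group and an Alexander polynomial without positive real roots.

\section{Proof of Theorems}

For a knot exterior $X$ with group $G$, we write $\phi:G\to\Z$ for the linking number with the knot and $\widetilde X$ for the corresponding cover. We put $\Lambda=\Q[t,t^{-1}]$, so that the Alexander polynomial is the order of the $\Lambda$-module $H_1(\widetilde X;\Q)$. We use freely that an extension is bi-orderable if the quotient is bi-orderable and the kernel has a bi-ordering invariant under conjugation by the whole group.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
If $\Delta_\K(\alpha)=0$ with $\alpha>0$, there is a non-zero $f\in H^1(\widetilde X;\R)$ with $f\circ t=\alpha f$. It defines a homomorphism with non-cyclic image from $G$ to the bi-orderable group $\R\rtimes_\alpha\Z$.

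Conversely, let $\rho$ map $G$ onto a non-cyclic bi-ordered group. Then $\rho$ is non-trivial on $\Ker\phi$. Call a homomorphism $f$ from a subgroup of $G$ to $\R$ \emph{monotone} if $\rho(h)\geq1$ implies $f(h)\geq0$. Two non-zero monotone homomorphisms $f,f'$ on the same subgroup are positive multiples of each other. Otherwise some $h$ has $f(h)>0>f'(h)$, and then neither $\rho(h)\geq1$ nor $\rho(h^{-1})\geq1$.

Cut $X$ along a minimal genus Seifert surface. Let $X_n\subset\widetilde X$ be the union of the lifts of the resulting manifold numbered $-n,\dots,n$, and let $K_n\subset\Ker\phi$ be the image of $\pi_1(X_n)$. As $\deg\Delta_\K=2g(\K)$, both push-off maps of the surface are isomorphisms on rational homology. By Mayer--Vietoris, $H^1(\widetilde X;\R)\to H^1(X_n;\R)$ is therefore an isomorphism for all $n$.

For large $n$ the finitely generated group $\rho(K_n)$ is non-trivial. Its quotient by its maximal proper convex subgroup embeds in $\R$ as an ordered group, by H\"older's theorem. So $K_n$ has a non-zero monotone homomorphism $f_n$. The $f_n$ extend to classes in $H^1(\widetilde X;\R)$, each of which is non-zero on every $K_{n'}$. Hence they are positive multiples of a single class $f$, and $f$ is monotone on $\Ker\phi=\bigcup K_n$. So is $f\circ t$, because conjugation preserves the ordering. Thus $f\circ t=\alpha f$ with $\alpha>0$, and $\Delta_\K(\alpha)=0$.
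\end{proof}

If $\deg\Delta_\K=2g>0$, then $G$ is not cyclic. So Theorem \ref{thm:quot} gives (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}. The rest of the paper is devoted to the converse.

\subsection{A link exterior}

Fix $g\geq 1$. We build a surface of the kind used by Seifert \cite{sei} to realize Alexander polynomials, arranged so that its parameters come from twisting along curves on fibers, as in Stallings \cite{sta}. Write $\sigma(v,v')=\lk(v^+,v')$ for the Seifert form.

Let $P_0$ and $P_g$ be Hopf bands whose cores $q_0$ and $p_g$ have self-linking number $1$. For $0<k<g$, let the pair of pants $P_k$ be the boundary connected sum of two Hopf bands with self-linking numbers $1$ and $-1$. Let $p_k$ be the core of the first band, and let $q_k$ be parallel to the boundary component that runs over both bands. The curve $q_k$ is unknotted and has self-linking number $0$. For each of the curves $p_k,q_k$, choose a properly embedded arc in $P_k$ that crosses it once and misses the other curve, if there is one. We take these dual arcs to be disjoint.

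For $k=1,\dots,g$ in turn, plumb $P_k$ to $P_{k-1}$ along the arcs dual to $p_k$ and $q_{k-1}$, placing $P_k$ in a thin ball $B_k$ on the positive side of the plumbing square. The result $\Sigma$ is a fiber surface \cite{sta}. With suitable orientations, the non-zero values of $\sigma$ on the basis $q_0,p_1,q_1,\dots,q_{g-1},p_g$ are
\begin{equation}\label{eq:seifert}
\begin{aligned}
\sigma(q_0,q_0)=\sigma(p_k,p_k)=\sigma(q_{k-1},p_k)&=1 &&(1\leq k\leq g),\\
\sigma(p_k,q_k)=\sigma(q_k,p_k)&=1 &&(1\leq k<g).
\end{aligned}
\end{equation}
The intersection form is unimodular, so $\K_0=\partial\Sigma$ is a fibered knot of genus $g$.

Consider the push-offs $\eta_k=q_k^-$ for $1\leq k<g$ and $\eta_g=p_g^+$, placed on distinct fibers. Each $\eta_k$ is unknotted, and $B_k$ contains $\eta_k$ and misses $\eta_1,\dots,\eta_{k-1}$. Hence $\eta=\bigcup\eta_k$ is an unlink. By \eqref{eq:seifert}, $\eta_k$ has linking number $1$ with $p_k$ and $0$ with the other basis curves.

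Let $E$ be the exterior of $\K_0\cup\eta$, let $\phi$ be the linking number with $\K_0$, and let $\widetilde E$ be the corresponding cover. Let $T_k\subset\partial E$ be the torus around $\eta_k$, with meridian $m_k$ and longitude $\ell_k$, and put $u_k=m_k+\ell_k$. The slope on $T_k$ cut out by the fiber containing $\eta_k$ is $\ell_k$ for $k<g$ and $u_g$ for $k=g$. We lift all the $T_k$ to one lift of $E\setminus\Sigma$, and so regard $u_k$ and $\ell_k$ as elements of $W=H_1(\widetilde E;\Q)$.

\begin{lemma}\label{lem:module}
The $\Lambda$-module $W$ is free with basis $u_1,\dots,u_g$, and
\[ \ell_k=(t-1)^kw,\qquad\text{where } w=\sum_{i=1}^g(t^{-1}-1)^iu_i. \]
The subspaces $t^jH_1(T_k;\Q)$ of $W$, for $j\in\Z$ and $1\leq k\leq g$, are two-dimensional, and any two of them meet only in $0$.
\end{lemma}

\begin{proof}
The group $H_1(E\setminus\Sigma)$ has a basis dual, under linking, to the curves $q_{k-1},p_k,\eta_k$. This basis consists of classes $q_{k-1}^*$, $\ell_k$ and $m_k$. Put $q_g^*=0$. By \eqref{eq:seifert},
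\begin{align*}
q_0^+&=q_0^*+\ell_1, & q_k^+&=\ell_k+\ell_{k+1}, & p_k^+&=u_k+q_k^*,\\
q_0^-&=q_0^*, & q_k^-&=\ell_k, & p_k^-&=u_k+q_k^*+q_{k-1}^*,
\end{align*}
where $1\leq k<g$ in the middle column and $1\leq k\leq g$ in the last. The module $W$ is presented by these generators and the relations $v^+=tv^-$, which read
\[ \ell_1=(t-1)q_0^*,\qquad \ell_{k+1}=(t-1)\ell_k,\qquad q_{k-1}^*=(t^{-1}-1)(u_k+q_k^*). \]
This gives the first assertion, with $w=q_0^*$.

Each $\ell_k$ is a non-zero element of $(t-1)^2W$, so $u_k$ and $\ell_k$ are linearly independent over $\Q$. Suppose $au_k+b\ell_k=t^j(a'u_{k'}+b'\ell_{k'})$ with rational coefficients and $(j,k')\neq(0,k)$. Reducing modulo $(t-1)^2$ gives $a=a'=0$. Then $b(t-1)^k=b't^j(t-1)^{k'}$, so $b=b'=0$.
\end{proof}

For $c=(c_1,\dots,c_g)\in\Q^g$ put
\[ s_k=u_k+c_k\ell_k,\qquad y=(t-1)(t^{-1}-1)=2-t-t^{-1},\qquad \Delta_c=1+\sum_{k=1}^gc_ky^k. \]
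By Lemma \ref{lem:module}, $W$ is generated by $w,s_1,\dots,s_g$ subject to the single relation
\begin{equation}\label{eq:rel}
\Delta_c\,w=\sum_{k=1}^g(t^{-1}-1)^ks_k.
\end{equation}
Let $E(c)$ be obtained by filling each $T_k$ along the slope proportional to $s_k$. Its rational Alexander module is $W/(s_1,\dots,s_g)=\Lambda/(\Delta_c)$.

\subsection{Ordering the pieces}

We say that an element of a group \emph{has roots} if it is an $r$-th power for every $r\geq1$. The next lemma is a variant of the argument of Perron--Rolfsen \cite{pr}.

\begin{lemma}\label{lem:magnus}
Let $F$ be a free group.
\begin{enumerate}
\item[(a)] Let a group $G$ act on $F$ by automorphisms. Suppose that $H_1(F)$ embeds equivariantly in $\Z[S]$, where $S$ is a $G$-set with an invariant total order. Then $F$ has a $G$-invariant bi-ordering.
\item[(b)] Let $F$ have finite rank, and let $\psi$ be an automorphism whose eigenvalues on $H_1(F;\R)$ are all real and positive. Then $F\rtimes_\psi\langle\mu\rangle$ embeds in a bi-orderable group in which $h\mu^j$ has roots whenever $h\in F$, and $j=0$ or $\psi(h)=h$.
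\end{enumerate}
\end{lemma}

\begin{proof}
Complete $\R F$ with respect to the powers of its augmentation ideal. We obtain an algebra $\mathcal A$, filtered by ideals $\m_n$ with $\m_n/\m_{n+1}=H_1(F;\R)^{\otimes n}$. By Magnus' theorem $F$ embeds in the group $1+\m_1$.

Suppose that $H_1(F;\R)$ lies in a vector space with a totally ordered basis. Order the basis tensors lexicographically, and call a tensor positive if its largest basis tensor has positive coefficient. Declare $1+a$ positive if the lowest order term of $a$ is positive. This is a bi-ordering of $1+\m_1$. Using the basis $S$ proves (a).

For (b), use a basis of $H_1(F;\R)$ in which $\psi$ is triangular. The eigenvalues of $\psi$ on each $\mathcal A/\m_n$ are positive, so $\psi^s=\exp(s\log\psi)$ is defined on $\mathcal A$ for all $s\in\R$. The coordinates of $\psi^s(ab)-\psi^s(a)\psi^s(b)$ are exponential polynomials in $s$ with real exponents. They vanish on $\Z$, and hence identically. So the $\psi^s$ are algebra automorphisms. They are triangular with positive diagonal on $H_1(F;\R)$, so they preserve the ordering, and they fix whatever $\psi$ fixes. Thus $(1+\m_1)\rtimes\R$ is bi-orderable, and $(\exp(\frac1r\log h),j/r)$ is the required $r$-th root.
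\end{proof}

We will use the following facts. Let $H$ be a finitely generated torsion-free group, hyperbolic relative to a finite family $\mathcal P$ of subgroups. The members of $\mathcal P$ are then malnormal.
\begin{enumerate}
\item[(R1)] Suppose $1\neq\gamma\in H$ is neither a proper power nor conjugate into a member of $\mathcal P$. Then $H$ is hyperbolic relative to $\mathcal P\cup\{\langle\gamma\rangle\}$ \cite[Corollary 1.7]{os1}. Hence $H*_{\langle\gamma\rangle}\Z^2$ is hyperbolic relative to $\mathcal P\cup\{\Z^2\}$ \cite[Theorem 0.1]{da}.
\item[(R2)] For $1\neq h\in H$ there is a finite set $\mathcal F\subset H\setminus\{1\}$ with the following property. If a normal subgroup disjoint from $\mathcal F$ is chosen in each member of $\mathcal P$, then $h$ is not in the normal closure of their union \cite[Theorem 1.1]{os2}.
\end{enumerate}

When $g=1$, $E$ is the Whitehead link exterior, whose group was bi-ordered by Kin--Rolfsen \cite{kr}.

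\begin{lemma}\label{lem:E}
Each $\pi_1(T_k)$ is a maximal abelian subgroup of $\pi_1(E)$. The group $\pi_1(E)$ embeds in a bi-orderable group in which all elements of the $\pi_1(T_k)$ have roots.
\end{lemma}

\begin{proof}
The $\pi_1(T_k)$ inject by Lemma \ref{lem:module}. The cover $\widetilde E$ is $\Sigma\times\R$ with neighborhoods of curves at distinct levels removed. Let $Z$ be the part between two levels that miss these neighborhoods. We claim that $\pi_1(Z)$ is hyperbolic relative to the groups of the tori around the curves in $Z$.

If there are no curves, then $\pi_1(Z)$ is free. Raising the top level past one more curve $\gamma$ replaces $H=\pi_1(Z)$ by $H*_{\langle\gamma\rangle}\Z^2$, where $\Z^2$ is the group of the new torus. The element $\gamma$ is not a proper power in $H$, since it becomes a primitive class in $H_1(\Sigma)$ when the curves are put back. By Lemma \ref{lem:module} it is not conjugate into an earlier torus. So the claim follows from (R1) by induction.

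If $h\in\pi_1(E)$ commutes with $\pi_1(T_k)$, then $t^{\phi(h)}\ell_k=\ell_k$, so $\phi(h)=0$. The commutation then holds in some $\pi_1(Z)$, and $h\in\pi_1(T_k)$ by malnormality. This proves the first assertion.

For an integer $n>g$, let $E_n=E(c)$ with $c_k=n^{k(g-k)}$ for $k<g$ and $c_g=1/n$. The filling slopes are $u_k+n^{k(g-k)}\ell_k$ and $nu_g+\ell_g$. Each meets the slope cut out by the fiber once, so the filling only changes the monodromy by powers of Dehn twists. Thus $E_n$ fibers with fiber $\Sigma$, and the homological eigenvalues of its monodromy are the roots of $\Delta_c$.

Regard $\Delta_c$ as a polynomial in $y$, and evaluate it at $y=-n^{2j-g}$, where $0\leq j<g$. The term of degree $k$ has absolute value at most $n^{j^2-(k-j)^2}$, with equality for $k=j$. So the value has sign $(-1)^j$. As $y\to-\infty$ the sign is $(-1)^g$. Hence all $g$ roots in $y$ are negative, and all $2g$ roots in $t$ are positive. By Lemma \ref{lem:magnus}(b), $\pi_1(E_n)$ embeds in a bi-orderable group $G_n$ in which the elements of the fiber group have roots.

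Every $1\neq h\in\pi_1(E)$ survives in $\pi_1(E_n)$ for all large $n$. This is clear if $\phi(h)\neq0$. Otherwise $h$ comes from some $\pi_1(Z)$. By (R2) it survives when the tori of $Z$ are filled, for large $n$. The filled manifold is $\Sigma\times[0,1]$, whose group injects into $\pi_1(E_n)$. It follows that $\pi_1(E)$ embeds in a non-principal ultraproduct of the $G_n$. This group is bi-orderable, and all elements of $\Ker\phi$ have roots in it.
\end{proof}

From now on, $J$ is a connected sum of one or more figure-eight knots. We write $X_J$ for its exterior, $\Gamma$ for its group, and $\mu,\lambda$ for its meridian and longitude. We have $\Gamma=F\rtimes_\psi\langle\mu\rangle$, where $F$ is free, $\psi$ fixes $\lambda$, and the homological eigenvalues of $\psi$ are $\kappa^{\pm1}$ with $\kappa=(3+\sqrt5)/2$. The centralizer of $\lambda$ in $F$ is $\langle\lambda\rangle$, so $\langle\mu,\lambda\rangle$ is maximal abelian in $\Gamma$. By Lemma \ref{lem:magnus}(b), $\Gamma$ embeds in a bi-orderable group in which the elements of $\langle\mu,\lambda\rangle$ have roots.

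\subsection{A group of triangular transformations}

Let $V$ be a real vector space with a basis $(e_i)_{i\in I}$, where $I$ is totally ordered, and let $x_i$ be the coordinate functions. Let $t$ be a linear automorphism with $te_i=\alpha_ie_{\pi(i)}$, where $\alpha_i>0$ and $\pi$ is an order-preserving permutation of $I$.

Let $\mathcal R$ be the smallest $\R$-algebra of functions on $V$ that contains $1$ and the $x_i$ and is closed under $f\mapsto e^f$. Each $f\in\mathcal R$ is an analytic function of finitely many coordinates. Let $U$ be the set of maps
\[ u(v)=v+\sum_if_i(v)e_i, \]
where the sum is finite and $f_i\in\mathcal R$ depends only on the $x_j$ with $j>i$. This is a group under composition; the inverse is found by descending induction on $i$. It is normalized by $t$ and contains every translation $\tau_v$.

\begin{lemma}\label{lem:Q}
The group $Q=U\rtimes\langle t\rangle$, with $\langle t\rangle$ infinite cyclic, is bi-orderable.
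\end{lemma}

\begin{proof}
We first order $\mathcal R$ by behavior at infinity, as one orders a Hardy field. For $S=\{i_1>\dots>i_r\}\subset I$, call a subset of $\R^S$ \emph{large} if it contains the point $x$ for all sufficiently large $x_{i_1}$, for all sufficiently large $x_{i_2}$, and so on, where each threshold may depend on the earlier coordinates. Large sets form a filter.

By Wilkie's theorem \cite{wi}, every subset of $\R$ definable with parameters in $(\R,+,\cdot,<,\exp)$ is a finite union of points and intervals. By induction on $r$, every definable subset of $\R^S$ is therefore large or has large complement. A large measurable set has positive measure by Fubini's theorem, so the zero set of a non-zero analytic function is not large. Hence for $0\neq f\in\mathcal R$ exactly one of $\{f>0\}$ and $\{f<0\}$ is large. We call $f$ positive in the first case. This does not depend on the finite set $S$ of variables used, and sums of positive functions are positive.

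Positivity is preserved by composition with $t$, which rescales the coordinates by positive numbers and relabels them in order. It is also preserved by composition with $u\in U$. Indeed, take $S$ to contain all the indices involved in $f$ and $u$. Once the earlier coordinates are fixed, $u$ changes the next one by a constant, so $u$ preserves large sets.

For $1\neq u\in U$, let $i$ be the largest index with $f_i\neq0$, and call $u$ positive if $f_i$ is. Exactly one of $u$ and $u^{-1}$ is positive. The leading function of a product of two positive elements is the leading function of one of them or the sum of both, so it is positive. The leading function of $u_0uu_0^{-1}$, for $u_0\in U$, is $f_i\circ u_0^{-1}$, and that of $tut^{-1}$ is $\alpha_if_i\circ t^{-1}$. So we have a $t$-invariant bi-ordering of $U$.
\end{proof}

\begin{lemma}\label{lem:heis}
Let $\bar\mu,\bar\lambda\in V$. Suppose there are indices $i>j$ such that $x_i(\bar\mu)\neq0$, $x_j(\bar\mu)=0$, and $\bar\lambda$ is a combination of the $e_l$ with $l<j$. Then some homomorphism $\Gamma\to U$ sends $\mu$ to $\tau_{\bar\mu}$ and $\lambda$ to $\tau_{\bar\lambda}$.
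\end{lemma}

\begin{proof}
Abelianizing the groups of all summands of $J$ but one maps $\Gamma$ to the figure-eight knot group, preserving the meridian and longitude. So we may assume that $F$ has rank two.

Then $F/[F,[F,F]]$ is a lattice in the real Heisenberg group $\mathcal H$, and $\lambda$ maps to a non-trivial central element. The automorphism $\psi$ extends to $\mathcal H$, with eigenvalues $\kappa,\kappa^{-1},1$ on its Lie algebra. The eigenvectors give one-parameter subgroups $a_r,b_r,z_r$, with $z_r$ central. We can scale them so that
\[ z_1=\lambda,\qquad b_sa_r=z_{rs}a_rb_s,\qquad \psi(a_r)=a_{\kappa r},\qquad \psi(b_r)=b_{r/\kappa}. \]
Put $\xi=x_i/x_i(\bar\mu)$, and define elements of $U$ by
\[ A_r(v)=v+r\kappa^{-\xi(v)}e_j,\qquad B_r(v)=v+r\kappa^{\xi(v)}x_j(v)\bar\lambda. \]
These are one-parameter groups that preserve $\xi$ and commute with every $\tau_{r\bar\lambda}$. Direct substitution gives
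\[ B_sA_r=\tau_{rs\bar\lambda}A_rB_s,\qquad \tau_{\bar\mu}A_r\tau_{\bar\mu}^{-1}=A_{\kappa r},\qquad \tau_{\bar\mu}B_r\tau_{\bar\mu}^{-1}=B_{r/\kappa}. \]
So sending $a_r,b_r,z_r,\mu$ to $A_r,B_r,\tau_{r\bar\lambda},\tau_{\bar\mu}$ defines a homomorphism $\mathcal H\rtimes_\psi\langle\mu\rangle\to U$. We compose it with $\Gamma\to\mathcal H\rtimes_\psi\langle\mu\rangle$.
\end{proof}

\subsection{Construction of the knots}

The last ingredient involves no topology, and we postpone its proof to the end of the paper.

\begin{theorem}\label{thm:glue}
Let $G$ be the fundamental group of a tree of groups in which each edge group is a maximal abelian subgroup of both adjacent vertex groups. Assume the following.
\begin{enumerate}
\item[(a)] Each vertex group embeds in a bi-orderable group in which the elements of the adjacent edge groups have roots.
\item[(b)] There is a homomorphism $\rho$ from $G$ to a bi-orderable group $Q$ such that, for each edge group $C$, the restriction $\rho|_C$ is injective and the elements of $\rho(C)$ have roots in $Q$.
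\end{enumerate}
Then $G$ is bi-orderable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (ii). We have $\Delta=\Delta_c$ for a unique $c\in\Q^g$, and $c$ is integral if $\Delta$ is. Let $\lambda_k\in H_1(T_k;\Z)$ be the primitive positive multiple of $s_k$. Complete it to a basis $\mu_k,\lambda_k$, taking $\mu_k=\ell_k$ if $c_k\in\Z$. In any case
\begin{equation}\label{eq:mu}
\mu_k=a_ks_k+b_k\ell_k\qquad\text{with }a_k,b_k\in\Q,\ b_k\neq0.
\end{equation}
Let $X$ be obtained by gluing a copy of $X_J$ to $E$ along each $T_k$, identifying $\mu$ with $\mu_k$ and $\lambda$ with $\lambda_k$.

\smallskip
\emph{The ambient manifold.} Putting back the neighborhood of $\K_0$ exhibits $X$ as the exterior of a knot $\K=\partial\Sigma$ in a closed manifold $M$. The exterior of the unlink $\eta$ is a connected sum of solid tori with meridians $\ell_k$. So $M$ is the connected sum of the Dehn fillings of $X_J$ along the slopes $\ell_k$. None of these slopes is the longitude, so $M$ is a rational homology sphere. If $c$ is integral they are all meridians, and $M=S^3$.

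\smallskip
\emph{The polynomial.} The copies of $X_J$ lift to $\widetilde X$, and each is a homology solid torus in which $\lambda_k$ bounds. Hence $H_1(\widetilde X;\Q)=W/(s_1,\dots,s_g)$, and $\Delta_\K=\Delta$ by \eqref{eq:rel}.

\smallskip
\emph{The genus.} Clearly $g(\K)\leq g$. Among the minimal genus Seifert surfaces transverse to the $T_k$, choose $S$ with the fewest curves of intersection. These curves are essential in the $T_k$, since otherwise we could surger $S$ along an innermost disk. The $T_k$ are $\pi_1$-injective in $X$, so none of the curves bounds a disk in $S$. Hence $\chi(S\cap E)\geq\chi(S)$.

As $\phi$ vanishes on $T_k$, the oriented curves of $S\cap T_k$ cancel in pairs. Join the pairs by nested annuli pushed into $E$. This turns $S\cap E$ into an oriented surface bounded by $\K_0$, with the same Euler characteristic and no sphere components. After discarding closed components we have a Seifert surface for $\K_0$ of genus at most $g(\K)$. Thus $g(\K)=g$.

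\smallskip
\emph{Bi-orderability.} The group $G=\pi_1(X)$ is the fundamental group of a star-shaped tree of groups, with $\pi_1(E)$ at the center and $g$ copies of $\Gamma$ as leaves. By Lemma \ref{lem:E} and the paragraph after it, only hypothesis (b) of Theorem \ref{thm:glue} remains to be checked. We define a $\Lambda$-linear map $\theta:W\to V$, distinguishing the two cases of (ii).

\emph{Case 1: $\Delta(\alpha)=0$ for some $\alpha>0$.} Note that $\alpha\neq1$. Let $V=\R^3$ with $I=\{1<2<3\}$, and let $t$ fix $e_1,e_2$ and multiply $e_3$ by $\alpha$. Put
\[ \theta(w)=e_3,\qquad\theta(s_k)=e_1. \]
Both sides of \eqref{eq:rel} map to $0$, so $\theta$ is well defined. We have $\theta(\ell_k)=(\alpha-1)^ke_3$. By \eqref{eq:mu}, the vectors $\bar\mu=\theta(\mu_k)$ and $\bar\lambda=\theta(\lambda_k)$ satisfy the hypothesis of Lemma \ref{lem:heis} with $i=3$ and $j=2$.

\emph{Case 2: $\deg\Delta<2g$.} Let $V=\R[t^{1/2},t^{-1/2}]$, with basis $e_i=t^i$ for $i\in\frac12\Z$, and let $t$ act by multiplication. Put
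\[ \theta(w)=(t^{-1}-1)^g,\qquad\theta(s_k)=-(t^{-1}-1)^{g-k}\ \ (k<g),\qquad\theta(s_g)=\Delta+g-1. \]
Both sides of \eqref{eq:rel} map to $\Delta\cdot(t^{-1}-1)^g$. Only integer exponents occur in the image of $\theta$. The highest exponent of $\theta(\ell_k)=(t-1)^k(t^{-1}-1)^g$ is $k$. The polynomial $\theta(s_k)$ is non-zero, and its highest exponent is at most $k-1$; for $k=g$ this follows from $\Delta(1)=1$ and $\deg\Delta<2g$. By \eqref{eq:mu}, the vectors $\bar\mu=\theta(\mu_k)$ and $\bar\lambda=\theta(\lambda_k)$ satisfy the hypothesis of Lemma \ref{lem:heis} with $i=k$ and $j=k-\frac12$.

In both cases we obtain a homomorphism
\[ \pi_1(E)\longrightarrow W\rtimes\langle t\rangle\longrightarrow V\rtimes\langle t\rangle\subset Q, \]
where $V$ acts by translations and $Q$ is the bi-orderable group of Lemma \ref{lem:Q}. By Lemma \ref{lem:heis} it extends over each copy of $\Gamma$, giving $\rho:G\to Q$. The vectors $\theta(\mu_k)$ and $\theta(\lambda_k)$ are linearly independent, so $\rho$ is injective on $\pi_1(T_k)$. The image of $\pi_1(T_k)$ consists of translations, which have roots. So $G$ is bi-orderable by Theorem \ref{thm:glue}.

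\smallskip
Finally, let $c$ be integral. If $J$ has $r$ summands, then the JSJ decomposition of $X$ contains at least $r$ figure-eight knot exteriors. Letting $r$ grow gives infinitely many distinct knots in $S^3$.
\end{proof}

For $g=1$ and $\Delta=1$, the curve $\eta_1$ is isotopic to a meridian of the band $P_1$, and the construction replaces $P_1$ by an untwisted annulus with core $J$. So $\K$ is the untwisted Whitehead double of $J$, as claimed in Example \ref{ex}(a).

\subsection{Gluing bi-orderable groups}

It remains to prove Theorem \ref{thm:glue}. Its closest precursor is due to Bergman \cite{be}: an amalgam of copies of one bi-orderable group is bi-orderable exactly when the amalgamated subgroup is convex in some one-sided ordering. Antol\'{\i}n--Dicks--\v{S}uni\'c \cite{ads} study such subgroups in groups acting on trees. Like these authors we work with invariant orders on coset spaces. For the facts on group actions on trees see \cite{ser}.

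\begin{proof}[Proof of Theorem \ref{thm:glue}]
In a bi-orderable group roots are unique, so roots of commuting elements commute. Let $\widehat G_v\supset G_v$ be given by (a), and embed $G_v$ in $\widehat G_v\times Q$ by $h\mapsto(h,\rho(h))$. The roots of the elements of an adjacent edge group $C$ form a copy of $C\otimes\Q$, which meets $G_v$ in $C$ because $C$ is maximal abelian.

Form the tree of groups with vertex groups $\widehat G_v\times Q$ and edge groups $C\otimes\Q$. Reduced words stay reduced, so $G$ embeds in its fundamental group. The projections to $Q$ agree on the new edge groups and are injective on them. We may therefore assume that the vertex groups are bi-orderable, that the edge groups are divisible abelian, and that $\rho$ is onto and injective on edge groups.

Let $\T$ be the Bass--Serre tree, with a $G$-invariant orientation, and put $N=\Ker\rho$. The group $N$ acts freely on the edges of $\T$. Below, \emph{invariant} always means $G$-invariant. We must find an invariant bi-ordering of $N$.

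\smallskip
\emph{Step 1: the edges of $N\backslash\T$ have an invariant total order.} This edge set is a disjoint union of coset spaces $Q/D$ with $D$ divisible abelian. Let $A\supset D$ be a maximal abelian subgroup of $Q$. The map $hA\mapsto(hah^{-1})_{a\in A}$ embeds $Q/A$ equivariantly in $\prod_{a\in A}Q$, on which $Q$ acts by conjugation. The lexicographic order given by a well-ordering of $A$ thus orders $Q/A$ invariantly. The abelian group $A/D$ is torsion-free, so it can be ordered, and this invariantly orders the fibers of $Q/D\to Q/A$. We combine the two orders lexicographically.

\smallskip
\emph{Step 2: if $L\subset N$ is normal in $G$ and $N/L$ has an invariant bi-ordering, then the edges of $L\backslash\T$ have an invariant total order.} The group $N/L$ acts simply transitively on the edges of $L\backslash\T$ above a given edge of $N\backslash\T$. Order each such fiber by declaring $e<he$ when $h>1$, and use Step 1 to compare different fibers.

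\smallskip
\emph{Step 3: let $L$ be as in Step 2, and let $L^\circ$ be generated by the vertex stabilizers in $L$. Then $L/L^\circ$ has an invariant bi-ordering.} Indeed $L/L^\circ$ is the fundamental group of the graph $L\backslash\T$. So it is free, and its abelianization embeds equivariantly in the free abelian group on the edges. Apply Step 2 and Lemma \ref{lem:magnus}(a).

\smallskip
\emph{Step 4: conclusion.} Put $N_1=N^\circ$. By Step 3, $N/N_1$ has an invariant bi-ordering. The quotient $\overline\T=N_1\backslash\T$ is a tree, and its edges are invariantly ordered by Step 2. For distinct vertices of $\overline\T$, declare $\bar v<\bar v'$ if the path from $\bar v$ to $\bar v'$ crosses its largest edge in the positive direction. Paths add as $1$-chains, so this is an invariant total order.

The group $N_1$ is the free product of the groups $N_v=N\cap G_v$, with one suitable $v$ above each vertex $\bar v$ of $\overline\T$. Let $N_2$ be the kernel of the map from $N_1$ to the direct sum of these factors. It is generated by the subgroups $[N_v,N_{v'}]$ for all vertices $v,v'$ of $\T$ with $\bar v\neq\bar v'$, so it is normal in $G$. Moreover $G$ permutes the summands of $N_1/N_2$ as it permutes the vertices of $\overline\T$.

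Choose a bi-ordering of $G_v$ for one vertex in each $G$-orbit, and transport it to the other vertices by conjugation. This is well defined, since bi-orderings are invariant under inner automorphisms. For the same reason, the order induced on a summand of $N_1/N_2$ does not depend on the choice of $v$ above $\bar v$. The lexicographic order on the direct sum is then an invariant bi-ordering of $N_1/N_2$. So $N/N_2$ has an invariant bi-ordering.

Finally, $N_2$ meets every vertex stabilizer trivially, so $N_2^\circ=1$. By Step 3, $N_2$ has an invariant bi-ordering. Hence $N$ has one, and $G$ is bi-orderable.
\end{proof}

\end{document}
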